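\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Feigenbaum Julia sets of smallest Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $p$ we find the unique quadratic polynomial whose Julia set has the smallest Hausdorff dimension among all infinitely renormalizable ones, real or complex, with renormalization periods at most $p$. It is the nearly Chebyshev example of Avila and Lyubich. Its dimension exceeds $1$ by a quantity of order $\sqrt p\,2^{-p}$, which we compute with an exponentially small relative error. The proof rests on a two-sided recursion for the Poincar\'e series, which expresses the dimension through the norm of an explicit Jacobi matrix.
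\end{abstract}

\maketitle

\section{Introduction}

A Feigenbaum Julia set fills the plane more and more densely as one zooms in at the critical point \cite{Mc2}. Its actual size, however, depends heavily on the combinatorics. It may have positive area \cite{AL3}, while for period doubling its dimension is less than two \cite{DS}. At the other extreme, let $F_c(z)=z^2+c$, and let $c_p$ be the real Feigenbaum parameter whose stationary combinatorics of period $p$ is closest to that of the Chebyshev polynomial $F_{-2}$. Avila and Lyubich \cite{AL1} proved that $\HD(J(F_{c_p}))\to1$.

Their theorem raises a quantitative question: {\it If the renormalization periods do not exceed $p$, how small can the dimension be, and which polynomial makes it smallest?} We answer it for all large $p$.

\begin{thm}\label{main}
For $p$ sufficiently large,
$$
\HD(J(F_{c_p}))=1+\frac{2^{-p}}{\log 2}\left(1+\sqrt{\frac{32\log 2}{\pi}\,(p-1)}\right)\bigl(1+O(2^{-p/300})\bigr).
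$$
Every other infinitely renormalizable polynomial $F_c$, $c\in\C$, whose successive renormalizations have periods at most $p$ satisfies
$$
\HD(J(F_c))-1\ \geq\ 1.05\,\bigl(\HD(J(F_{c_p}))-1\bigr).
$$
\end{thm}

To prove it we compute the dimension for all combinatorics that could compete with that of $c_p$. Call a pair of positive integers $(q,k)$ {\it $p$-admissible} if
$$
k \text{ is odd},\qquad q\leq p+\sqrt p,\qquad k2^{-q}\leq 2^{-p+\sqrt p}.
$$
Such a pair labels a real copy $M(q,k)$ of the Mandelbrot set, of period $q$, located where $c+2\approx\frac32\pi^2k^24^{-q}$ (Lemma \ref{copies}). The combinatorics of $c_p$ is $M(p,1)$. To a sequence $(q_n,k_n)_{n\geq1}$ we attach the Jacobi matrix on $\ell^2$
\begin{equation}\label{jacobi}
H=\begin{pmatrix} a_1&b_1&&\\ b_1&a_2&b_2&\\ &b_2&a_3&\ddots\\ &&\ddots&\ddots\end{pmatrix},
\qquad a_n=k_n2^{-q_n},\qquad b_n^2=\frac{8\log2}{\pi}\,k_n(q_n-1)\,4^{-q_n}.
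\end{equation}
The dimension is reached through the critical exponent $\delta_\crit$ (see \S\ref{poincare}), by means of the next two results.

\begin{thm}\label{exponent}
Let $p$ be large, and let $F_c$ be infinitely renormalizable with combinatorics $M(q_n,k_n)$, $n\geq 1$, where all the pairs are $p$-admissible. Then, uniformly in the combinatorics,
$$
\delta_\crit(F_c)=1+\frac{\|H\|}{\log2}\bigl(1+O(2^{-p/300})\bigr).
$$
\end{thm}

\begin{thm}\label{measure}
Under the same assumptions, $\area J(F_c)=0$ and $\HD(J(F_c))=\delta_\crit(F_c)$.
\end{thm}

\medskip
{\it Remarks.} (1) No rate of convergence is given in \cite{AL1}. The closest quantitative results are due to Dobbs, Graczyk and Mihalache. In \cite{DGM1} they bound $\HD(J(F_c))-1$ from below by a multiple of $\sqrt{c+2}$ for all real $c>-2$ near $-2$, and from above by a multiple of $|\log(c+2)|\sqrt{c+2}$ on a large set of Collet--Eckmann parameters. In \cite{DGM2} they prove that
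\begin{equation}\label{envelope}
\liminf_{c\to-2,\ c\in M}\frac{\HD(J(F_c))-1}{\sqrt{|c+2|}}=\Omega\equiv\sqrt{\frac23}\,\frac1{\pi\log2},
\end{equation}
where $M$ is the Mandelbrot set and $\Omega$ is the constant found by Jaksztas \cite{J}. They also show that $\Omega$ is the limit along uniformly non-recurrent parameters. These upper bounds do not cover Feigenbaum maps, and for $c_p$ the lower bound \eqref{envelope} accounts only for the summand $2^{-p}/\log 2$ in Theorem \ref{main}.

For the real parameter $c$ with stationary combinatorics $M(q,k)$, $k\leq2^{\sqrt q}$, we have $\|H\|=a_1+2b_1$, so our results give
$$
\frac{\HD(J(F_c))-1}{\sqrt{c+2}}=\Omega\left(1+\sqrt{\frac{32\log2}{\pi}\,\frac{q-1}{k}}\right)(1+o(1)),\qquad q\to\infty.
$$
Hence every number in $[\Omega,\infty]$ is a limit of this ratio along Feigenbaum parameters tending to $-2$.

\smallskip
(2) The idea of relating the Poincar\'e series on consecutive renormalization levels comes from \cite{AL1,AL2}, and Theorem \ref{measure} extends the zero area theorem of \cite{AL1}. Returns to a small central domain are used in \cite{DGM2}, where the term $a_n$ is explained by a short transverse segment of the Julia set through the critical point. The new ingredients are the terms $b_n$, which measure the part of the Julia set that accumulates on the little Julia set, and a recursion that is sharp from both sides.

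\smallskip
(3) We do not make the threshold for $p$ explicit. Nor do we decide whether every number in $(1,2]$ is the dimension of a Feigenbaum Julia set.

\section{Basic concepts}

\subsection{Notations}
We write $\D_\rho=\{|z|<\rho\}$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute, and $p$ is always assumed large. The symbol $O_*(x)$ denotes a quantity bounded by $2^{C\sqrt p}x$ with an absolute $C$. Let $N$ be the number of the form $3\cdot2^m$ in $[2^{p/100},2^{p/100+1})$, and put
$$
u=2^{-p}\asymp N^{-100},\qquad R=2^{2p-5\sqrt p},\qquad r=\pi/N,\qquad \kappa=N^{-1/3},\qquad \eps=N^{-197}.
$$
Note that $2^{C\sqrt p}=N^{o(1)}$.

\subsection{Quadratic-like maps and renormalization}
We use the standard theory of \cite{DH,Mc1}. The filled Julia set of a quadratic-like map $f$ is denoted $K(f)$, and its postcritical set $\OO(f)$. As in \cite{AL1}, renormalizations are simple: the little Julia sets may touch only at their $\beta$-fixed points. A renormalization of period $q$ has a well defined little filled Julia set $K'\ni0$. For a polynomial, $K'$ lies in the closed critical piece cut out by the external rays landing at the dividing fixed point $\alpha$ and at $-\alpha$.

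The parameters renormalizable with period $q$ form finitely many copies of $M$ (with the root removed in the satellite case). Each copy is connected and has a center, at which $0$ has period $q$. The {\it combinatorics} of a renormalizable map is the copy of least period containing its straightening. A {\it Feigenbaum map} is an infinitely renormalizable map with bounded periods and {\it a priori} bounds. Its postcritical set is a Cantor set. By the Rigidity Theorem of \cite{L}, two Feigenbaum polynomials $F_c$ with the same stationary combinatorics coincide.

We need one lower bound from the literature.

\begin{lemma}\label{lower}
There is $\gamma>0$ such that $\HD(J(F_c))\geq1+\gamma\sqrt{|c+2|}$ for every infinitely renormalizable $F_c$.
\end{lemma}

\begin{proof}
Near $-2$ this follows from \eqref{envelope}, which is Theorem 1 of \cite{DGM2} (for real $c$, \cite{DGM1} suffices). For every $c\in M\setminus\{0,-2\}$, the Julia set contains a hyperbolic set of dimension greater than $1$ \cite{Z,P}. Such a set persists under perturbation, and its dimension varies continuously. Since renormalizable parameters stay away from $0$, compactness finishes the proof.
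\end{proof}

\subsection{Poincar\'e series}\label{poincare}
For a Feigenbaum map $f$ and $z\notin\OO(f)$ in its range, let
$$
\Xi_\delta(f,z)=\sum_{n\geq0}\ \sum_{f^n(y)=z}|Df^n(y)|^{-\delta}.
$$
By the Koebe Theorem, convergence does not depend on $z$. The infimum of the exponents for which the series converges is $\delta_\crit(f)$. We use Theorem C of \cite{AL2} in the following form: {\it if $f$ is a Feigenbaum map and $\area J(f)=0$, then $\HD(J(f))=\delta_\crit(f)$.}

\section{Renormalization with combinatorics close to Chebyshev}

\subsection{Basic properties}
Let $\EE$ be the class of maps $f(z)=\phi(z^2)$, where $\phi$ is univalent in $\D_R$, $\phi'(0)=1$ and $|\phi(0)|\leq3$. It contains $F_c$ for $c\in M$. By the Koebe Theorem, $\phi'(v)=1+O(|v|/R)$ for $|v|\leq R/2$. Thus $f$ is quadratic-like over $\D_{R/10}$, and $K(f)\subset\D_3$.

When $f(0)$ is close to $-2$, let $\beta$ be the fixed point close to $2$, and define $h=h(f)$, up to sign, by $f(ih)=-\beta$. For $|y|^2\leq R/2$ we have
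\begin{equation}\label{ident}
\frac{\beta-f(y)}{\beta^2-y^2},\quad \frac{\beta+f(y)}{y^2+h^2},\quad \frac{Df(y)}{2y}\ =\ 1+O\Bigl(\frac{1+|y|^2}{R}\Bigr).
\end{equation}
Taking $y=0$ gives $\beta+f(0)=h^2(1+O(1/R))$ and $\beta=2+O(|h|^2+1/R)$. For the polynomial $F_c$ we have $h^2=\beta+c=\frac23(c+2)+O(|c+2|^2)$.

\begin{lemma}\label{straight}
Let $f\in\EE$ have connected Julia set and straightening $F$. There is an odd hybrid conjugacy $\chi$ such that, for distinct $x,y\in\D_3$,
$$
\chi(x)=x+O(1/R),\qquad \log\frac{20}{|\chi(x)-\chi(y)|}=(1+O(1/R))\log\frac{20}{|x-y|}.
$$
In particular, $\HD(J(F))=(1+O(1/R))\HD(J(f))$. If $f(0)$ is close to $-2$ and $|h(F)|\geq u^2$, then $|h(f)|=(1+O(p/R))\,|h(F)|$.
\end{lemma}

\begin{proof}
Interpolate in the annulus $4\leq|z|\leq5$ between $f$ and $z^2+f(0)$. This gives an even quasiregular map of dilatation $1+O(1/R)$ whose orbits visit the annulus at most once. Its invariant Beltrami coefficient $\mu$ is even, is supported in $\overline{\D}_5$, and has norm $O(1/R)$.

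For $|s|<1$, let $\chi_s(z)=z+O(1/z)$ solve the Beltrami equation for $s\mu/\|\mu\|$ (if $\mu=0$ there is nothing to prove). It is holomorphic in $s$ and bounded by $10$ on $\D_5$, with $\chi_0=\mathrm{id}$ and $\chi_{\|\mu\|}=\chi$. The two estimates follow from the Schwarz Lemma and the Harnack inequality in $s$. For the last assertion take $x=f(0)$ and $y=-\beta$.
\end{proof}

In the next two lemmas, $f\in\EE$ has $f(0)$ close to $-2$ and $|h|\leq2^{-p+2\sqrt p}$, and $\rho=2^{-p+3\sqrt p}$.

\begin{lemma}\label{forward}
Let $|y|\leq\rho$, $\xi^2=y^2+h^2$ and $2\leq j\leq p+\sqrt p$. If $y\in K(f)$ or $|\Im 2^j\xi|\leq10$, then
$$
f^j(y)=2\cos(2^{j-1}\xi)+O_*(u^2).
$$
\end{lemma}

\begin{proof}
Put $e_1=\beta+f(y)$, $e_i=\beta-f^i(y)$ for $i\geq2$, and $\bar e_i=2-2\cos(2^{i-1}\xi)$. Since $f$ is even, \eqref{ident} gives, as long as $e_i$ is bounded,
$$
e_{i+1}=e_i\bigl(4-e_i+O_*(u^2)\bigr),\qquad \bar e_{i+1}=\bar e_i(4-\bar e_i),\qquad e_1=\bar e_1(1+O_*(u^2)).
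$$
For $i\leq p-4\sqrt p$ the numbers $|\bar e_i|\lesssim4^i\rho^2$ have a small sum. So the relative errors merely add up, and $e_i=\bar e_i(1+O_*(u^2))$. Only $O(\sqrt p)$ steps remain. One of the two sequences is bounded by assumption, so each of these steps multiplies the error by a bounded factor and adds $O_*(u^2)$.
\end{proof}

\begin{lemma}\label{renorm}
Suppose that $f$ is renormalizable with period $q\leq p+\sqrt p$, with pre-renormalization $g=f^q$ and little filled Julia set $K'$. Then there is an odd $k>0$, $k=O_*(1)$, such that:
\begin{enumerate}
\item $h=\xi_*+O_*(u^2)$ for a suitable sign of $h$, where $\xi_*=\pi k2^{-q}$;
\item the sets $f^j(K')$, $0<j<q$, are at distance $\gtrsim1/k$ from $0$;
\item $g(z)=\Lambda f_+(z/\Lambda)$, where $f_+\in\EE$ and $\lambda\equiv|\Lambda|=2\pi k4^{-q}(1+O_*(u))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{straight}, the straightening of $f$ is close to $F_{-2}$. The part of its filled Julia set between the rays at $\pm\alpha$ is then close to $[-1,1]$. Hence $K'\subset\D_{3/2}$.

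Let $L$ be the component of $K'\cap\overline{\D}_\rho$ containing $0$. By Lemma \ref{forward}, $|2\cos(2^{q-1}\xi)|\leq1.6$ on $L$. This places $2^{q-1}\xi$ within distance $1$ of an odd multiple of $\pi/2$. As $L$ is connected, there is a single odd $k>0$ with $|2^{q-1}\xi-\pi k/2|\leq1$ on $L$, for a suitable sign of $\xi$. Thus $|\xi|\asymp k2^{-q}\asymp|h|$ and $|y|\lesssim|h|$ on $L$. In particular $L$ does not reach $\partial\D_\rho$, so $L=K'$. Also $2^{-q}\lesssim|h|$ and $k=O_*(1)$.

Since $g(K')=K'$, we now have $\cos(2^{q-1}\xi)=O_*(u)$ on $K'$. Therefore
\begin{equation}\label{small}
\xi=\xi_*+O_*(u^2)\quad\text{and}\quad y^2=O_*(u^3)\qquad\text{on }K'.
\end{equation}
Taking $y=0$ gives (1). For $2\leq j<q$, the number $2^{j-1}\xi_*$ is at distance $\gtrsim1/k$ from the odd multiples of $\pi/2$, so Lemma \ref{forward} gives (2).

Write $f^q(y)=\Phi(y^2)$. On the disk $|v|\leq\xi_*2^{-q}$, Lemma \ref{forward} shows that $\Phi(v)$ is within $O_*(u^2)$ of the univalent function $2\cos(2^{q-1}\sqrt{v+h^2})$. By the Cauchy estimates, $\Phi$ is univalent on the disk of half that radius, and $|\Phi'(0)|=2^{q-1}\xi_*^{-1}(1+O_*(u))$.

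Put $\Lambda=1/\Phi'(0)$. The function $\phi_+(v)=\Phi(\Lambda^2v)/\Lambda$ is univalent for $|v|<1/(5\lambda)$, and $1/\lambda\gtrsim2^{2p-4\sqrt p}$, so it is univalent in $\D_R$. By \eqref{small}, the critical orbit of $f_+(w)=\phi_+(w^2)$ stays in a region where $f_+(w)=f_+(0)+w^2(1+o(1))$. The usual escape argument then gives $|f_+(0)|\leq3$, which proves (3).
\end{proof}

By (1), $f$ has at most one renormalization period $q\leq p+\sqrt p$. By (2), its little Julia sets are pairwise disjoint.

\begin{lemma}\label{copies}
Let $(q,k)$ be $p$-admissible. Exactly one parameter $c$ near $-2$ satisfies $F_c^q(0)=0$ and $|2^qh-\pi k|<1$. It is real, and is the center of a copy of period $q$, which we call $M(q,k)$. Moreover:
\begin{enumerate}
\item if $f\in\EE$ has its straightening in $M(q,k)$, then Lemma \ref{renorm} holds for $f$ with this $k$;
\item if $F_c$ is renormalizable with period at most $p+\sqrt p$ and $|h(F_c)|\leq2^{-p+\sqrt p}$, then $c$ belongs to a $p$-admissible copy.
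\end{enumerate}
\end{lemma}

\begin{proof}
Use $h$ as a parameter on the disk $|2^qh-\pi k|\leq1$. There $F_c^q(0)=2\cos(2^{q-1}h)+O_*(u^2)$, which has exactly one zero by the Rouch\'e Theorem. The zero is real by symmetry, and $0$ has exact period $q$ by Lemma \ref{forward}.

By Lemma \ref{renorm}(1), the condition $|2^qh-\pi k|<1$ defines an open and closed subset of any copy of period $q$. So if it holds at one point of the copy, it holds on the whole copy, including the center, and the copy is $M(q,k)$. This proves (2), and also (1) for polynomials. Lemma \ref{straight} extends (1) to $\EE$.
\end{proof}

For $k=1$ the center satisfies $F_c^j(0)>0$ for $1<j<q$, so $M(p,1)$ is indeed the combinatorics considered in \cite{AL1}. If $F_c$ is as in Theorem \ref{exponent}, then by induction all its renormalizations
$$
f_1=F_c,\qquad f_{n+1}=(f_n)_+
$$
belong to $\EE$. In particular, they are Feigenbaum maps.

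\subsection{Backward orbits}
For the rest of this section, $f\in\EE$ has $p$-admissible combinatorics $M(q,k)$, and $a,b$ are given by \eqref{jacobi}. Thus $\xi_*=\pi a$. We fix an exponent
\begin{equation}\label{range}
\delta=1+\frac{\tau}{\log2},\qquad 2^{-p-2\sqrt p}\leq\tau\leq2^{-p+2\sqrt p}.
\end{equation}
The numbers $\tau$, $\xi_*$ and $2^{-q}$ are $N^{-100+o(1)}$, while $\lambda$ and $1/R$ are $N^{-200+o(1)}$.

We measure derivatives in the metric $\sigma(z)=|1-z^2/\beta^2|^{-1/2}$. The {\it weight} of a backward orbit of length $n$ from $z$ to $y$ is
$$
\omega=\left(\frac{\sigma(y)}{\sigma(z)\,|Df^n(y)|}\right)^{\delta}.
$$
Weights multiply under concatenation. By \eqref{ident}, a single step ending at $y$ has weight
\begin{equation}\label{step}
2^{-\delta}\,W(y)^\delta\Bigl(1+O\Bigl(\frac{1+|y|^2}{R}\Bigr)\Bigr),\qquad W(y)=\Bigl|1+\frac{h^2}{y^2}\Bigr|^{1/2}.
\end{equation}

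Let $\iota_0(\theta)=\theta/2$ and $\iota_1(\theta)=\pi-\theta/2$. On $[0,\pi]$ these are the inverse branches of the tent map. Write a starting point as $z=\beta\cos\theta_0$ with $0\leq\Re\theta_0\leq\pi$. Applying $\iota_0$ and $\iota_1$ according to a word in the symbols $0,1$ produces a {\it model orbit} $\theta_0,\theta_1,\dots$. A word of length $n$ is given probability $2^{-n}$.

\begin{lemma}\label{shadow}
Let $|z|\leq N$ and $|\theta_j-\pi/2|\geq r/4$ for $1\leq j<n$. Then the word determines a backward orbit $z_j=\beta\cos(\theta_j+O(\eps))$, $j<n$, whose first $j$ steps have weight $2^{-j}e^{-\tau j+O(j\eps)}$. At each step the two symbols correspond to the two preimages.

If moreover $\xi\equiv\pi-\theta_{n-1}$ satisfies $|\xi|\leq2r$, then the two preimages $\pm y$ of $z_{n-1}$ satisfy
\begin{equation}\label{last}
y^2=\hat\xi^2-h^2,\qquad \hat\xi=\xi+O(|\xi|^3+\eps),\qquad W(y)=|\hat\xi/y|,
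\end{equation}
and the orbits ending at $\pm y$ have weight $2^{-n}e^{-\tau n+O(n\eps)}W(y)^\delta$.
\end{lemma}

\begin{proof}
Let $\beta\cos\theta'$ be a preimage of a point $\beta\cos\theta$ of modulus at most $N$. The first formula in \eqref{ident} gives $\sin^2\theta'=\sin^2(\theta/2)\,(1+O_*(Nu^2))$. If $|\cos(\theta/2)|\gtrsim r$, it follows that the two preimages have angles $\iota_0(\theta)+O_*(N^2u^2)$ and $\iota_1(\theta)+O_*(N^2u^2)$. The maps $\iota_0,\iota_1$ halve the earlier errors, so the accumulated error is $O(\eps)$.

Since $|z_j|\gtrsim r$ for $1\leq j<n$, we have $W(z_j)=1+O(\eps)$, and \eqref{step} gives the weights. Finally, $\beta+z_{n-1}=2\beta\sin^2(\xi/2+O(\eps))$, so the second formula in \eqref{ident} gives \eqref{last}.
\end{proof}

Let $T=(\frac{\pi-r}2,\frac{\pi+r}2)$ and $D=\D_{2r}$. We stop backward orbits by one of two rules, depending on the starting point.

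\smallskip
{\it Returns.} Let $z\in D$, so that $|\theta_0-\pi/2|\leq1.1r$. Let $x_j$ be the model orbit of $x_0=\pi/2$ along the same word. We stop at the first $n\geq1$ with $x_n\in T$.

\smallskip
{\it Entrances.} Let $N^{1/4}\leq|z|\leq N$, so that $1\leq|\Im\theta_0|\lesssim\log N$. We stop at the first $n$ for which $\Re\theta_n\in T$ and $|\Im\theta_n|<r/2$.

\smallskip
Lemma \ref{shadow} applies to both rules. For returns this is because $|x_j-\pi/2|\geq\pi2^{-j-1}$ for $j\geq 1$, so that $|\theta_j-x_j|\leq r|x_j-\pi/2|$. In both cases the two choices of the last symbol stop together, and the end points $\pm y$ lie in $D$. Every backward orbit from $z$ is either {\it unstopped} (the trivial orbit included) or begins with exactly one stopped orbit. We put
$$
B(z)=\sum_{\text{unstopped}}\omega\,\sigma(y)^{-\delta},
$$
where $y$ denotes the end point of the orbit.

From any point of $[0,\pi]$, some word of length $\lceil\log_2N\rceil+2$ leads into $T$. Hence the probability that $n>j$ is at most $\exp(-j^{1/3})$ for $j\geq N^2$. The quantities summed below are bounded by powers of $N$ and of the length, so words longer than $N^2$ contribute less than any fixed power of $1/N$. For the other words,
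\begin{equation}\label{kill}
e^{-\tau n+O(n\eps)}=1-\tau n\,(1+O(\kappa)).
\end{equation}

The returns have a simple description. By the choice of $N$, the tent orbits of the end points of $T$ land on the fixed point $2\pi/3$ without entering $T$. So every pullback of $T$ is either contained in $T$ or disjoint from it. Up to null sets, the pullbacks along unstopped words therefore partition $[0,\pi]$, and those along stopped words partition $T$. Comparing lengths, we get
\begin{equation}\label{kac}
\sum_{\text{stopped}}2^{-n}=1,\qquad \sum_{\text{stopped}}n2^{-n}=\sum_{\text{unstopped}}2^{-j}=N.
\end{equation}
The stopped words come in pairs with $x_n=(\pi\mp\xi_0)/2$, where $\xi_0$ is an odd multiple of $\pi2^{-n}$. To such a pair we assign the {\it tile} $I=(\xi_0-r2^{-n},\xi_0+r2^{-n})$. The tiles partition $(0,r)$ up to a null set, and the pair has probability $|I|/r$.

The tent orbit of $(\pi-\xi_*)/2$ reaches $\pi/2$ at time $q$, and at times $1,\dots,q-1$ it stays at distance $\gtrsim1/k$ from $\pi/2$. Hence $\xi_*$ is the center of a tile $I_*$ with $n=q$. For this tile \eqref{last} gives $|y|^2\lesssim r\lambda$, so $\pm y$ are the two preimages of $z$ under $g$. We call these two returns {\it central} and all the others {\it lateral}.

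\subsection{Estimates for the coefficients}
Let $\A=\{w: N^{99}\leq|w|\leq N^{199.5}\}$.

\begin{lemma}\label{returns}
Let $z\in D$. The end point $y$ of every lateral return satisfies $y/\Lambda\in\A$. Moreover $B(z)=\frac2\pi N(1+O(\kappa))$, and the sums over lateral returns satisfy
\begin{align}
\sum\omega&=1-N\bigl(\tau-a+O(\kappa\tau)\bigr),\label{r1}\\
\sum\omega\,\lambda/|y|&=\tfrac\pi4\,Nb^2\,(1+O(\kappa)),\label{r2}\\
\sum\omega\,(\lambda/|y|)^{1/2}&=O(\kappa N\tau).\label{r3}
\end{align}
\end{lemma}

\begin{proof}
At the end point of an unstopped orbit, $\sigma^{-\delta}=\sin x+O(r)$ for all $x$ in the corresponding pullback of $T$. Hence $B(z)=(1+O(\kappa))\,r^{-1}\int_0^\pi\sin x\,dx$, as claimed.

Consider a tile $I\neq I_*$, and let $d=|\xi_0-\xi_*|$. Then $d\geq r2^{-q}$. We claim that $2^{-n}=O_*(d)$. Indeed, $d\geq\pi2^{-\max(n,q)}$, which settles the case $n\geq q$. If $\xi_0\geq2\xi_*$, then $d\geq\xi_0/2\geq2^{-n}$. In the remaining case, $2^{-n}\leq\xi_0/\pi<2k2^{-q}\leq kd$.

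For $x\in I$, \eqref{last} gives $\hat\xi-x=O(r2^{-n}+\xi_0^3+\eps)$. This is $O_*(rd)$, and so is $h-\xi_*$. Put
$$
y_0(x)=|x^2-\xi_*^2|^{1/2},\qquad W_0(x)=x/y_0(x)=|y_0'(x)|.
$$
It follows that $|y|=y_0(x)(1+O_*(r))$. In particular
\begin{equation}\label{sep}
|y|^2\gtrsim\xi_*r2^{-q}\asymp r\lambda,\qquad\text{whence}\qquad y/\Lambda\in\A\quad\text{and}\quad W(y)\leq N.
\end{equation}
Since also $|\hat\xi|=x(1+O(r))+O(\eps)$, we obtain
\begin{equation}\label{W}
W(y)^\delta=W_0(x)(1+O_*(r))+O(N^{-96}).
\end{equation}
For $x\geq x_*\equiv\sqrt N\xi_*$, the definition of $W$ gives the better estimate $W(y)^\delta=1+O(\xi_*^2/x^2)$.

Regard $|y|$ and $W$ as step functions on $S=(0,r)\setminus I_*$. A sum over lateral returns with the probabilities $2^{-n}$ then equals $r^{-1}$ times an integral over $S$. We have
$$
\int_0^{x_*}W_0\,dx=\xi_*+\sqrt{x_*^2-\xi_*^2}=x_*+\xi_*+O(\xi_*N^{-1/2}),\qquad \int_{I_*}W_0\,dx\lesssim\xi_*\sqrt r.
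$$
Using \eqref{W} below $x_*$ and the better estimate above it, we find
$$
\int_SW^\delta dx=r+\xi_*\bigl(1+O_*(N^{-1/2})\bigr),\qquad\int_S|W^\delta-1|\,dx\lesssim\xi_*.
$$
The first formula says that $\sum2^{-n}W^\delta=1+Na+O(\kappa N\tau)$. The second, together with \eqref{kac} and the bound on long words, gives $\sum n2^{-n}W^\delta=N(1+O(\kappa))$. Now \eqref{kill} yields \eqref{r1}.

Let $e=r2^{-q}$ be the half-length of $I_*$. Then
$$
\int_S\frac{W_0}{y_0}\,dx=\int_S\frac{x\,dx}{|x^2-\xi_*^2|}
=\frac12\log\frac{\xi_*^2\,(r^2-\xi_*^2)}{e^2\,(4\xi_*^2-e^2)}=(q-1)\log2+O(r^2).
$$
The last term of \eqref{W} is negligible here, as $\int_Sdx/y_0\lesssim p$. Since $\lambda/r=2Nk4^{-q}(1+O_*(u))$, we get \eqref{r2}. In the same way, the sum in \eqref{r3} is
$$
\lesssim\frac{\sqrt\lambda}{r}\int_S(W_0+N^{-96})\,y_0^{-1/2}\,dx\lesssim N\sqrt{\lambda r}=O_*(N^{1/2}u)=O(\kappa N\tau).\qedhere
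$$
\end{proof}

\begin{lemma}\label{entrances}
Let $N^{1/4}\leq|z|\leq N$. The end point $y$ of every entrance satisfies $y/\Lambda\in\A$. Moreover $B(z)\lesssim N^4$, and the sums over entrances satisfy
$$
\sum\omega=1+O(\kappa),\qquad\sum\omega\,\lambda/|y|\lesssim N^{-140},\qquad\sum\omega\,(\lambda/|y|)^{1/2}\lesssim N^{-70}.
$$
\end{lemma}

\begin{proof}
We claim that $|\xi-\xi_*|\geq r2^{-q}$. Otherwise $\Re\xi\in I_*$ and $|\Im\theta_n|<2^{-q}r/2$. As $|\Im\theta_n|\geq2^{-n}$, this forces $n>q$. But then $\Re\theta_{n-q}\in T$ and $|\Im\theta_{n-q}|<r/2$, so the orbit would have stopped earlier. Since $\Re\xi\geq0$, the claim and \eqref{last} show that \eqref{sep} holds for entrances too.

The bound on $B$ holds because the expected stopping time is $O(N^2)$ and $1/\sigma\lesssim N$ along the orbits.

Call an entrance {\it deep} if $|\xi|\leq N^{-50}$. This requires $2^{-n}\leq N^{-50}$. The real parts of the $2^n$ possible points $\theta_n$ lie one in each interval $\pi2^{-n}[j,j+1]$. So a deep entrance at a given time has probability $O(N^{-50})$, and all deep entrances together have probability $O(N^{-48})$. For them we use $W^\delta\leq N^2$ and $\lambda/|y|\leq N^{-99}$. For the others, $W^\delta=1+O(N^{-99})$ and $\lambda/|y|\leq N^{-149}$. With \eqref{kill}, this gives the first two sums. The third follows by the Cauchy--Schwarz inequality.
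\end{proof}

\section{Two-sided recursive estimate}

Let $F_c$ be as in Theorem \ref{exponent}, let $f$ be one of its renormalizations $f_n$, and let $\delta$ satisfy \eqref{range}. Put
$$
Y(z)=\sigma(z)^{-\delta}\,\Xi_\delta(f,z)=\sum\omega\,\sigma(y)^{-\delta},\qquad\Gamma(z)=\Xi_\delta(f,z)-1,
$$
where the sum is over all backward orbits from $z$. For $z\in D$, let $X(z)$ be the part of $Y(z)$ coming from the orbits that do not begin with a central return. We write $\Gamma_+$ for the function $\Gamma$ of $f_+$, and $X_n,\Gamma_n$ when the level needs to be shown.

Cutting orbits at the stopping time gives
\begin{align}
X(z)&=B(z)+\sum_{\text{lateral returns}}\omega\,Y(y),&&z\in D,\label{d1}\\
Y(z)&=B(z)+\sum_{\text{entrances}}\omega\,Y(y),&&N^{1/4}\leq|z|\leq N.\label{d2}
\end{align}
A backward orbit from $y\in D$ consists of some number of central returns, that is, of a backward orbit of $g$, followed by an orbit counted in $X$. Since $\sigma=1+O(r^2)$ on $D$ and $g$ is a rescaling of $f_+$,
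\begin{equation}\label{d3}
\bigl(1+(1-\kappa)\Gamma_+(y/\Lambda)\bigr)\inf_DX\ \leq\ Y(y)\ \leq\ \bigl(1+(1+\kappa)\Gamma_+(y/\Lambda)\bigr)\sup_DX.
\end{equation}
Finally, let $w\in\A$. Its $256$ preimages $z$ under $f^8$ satisfy $N^{1/4}\leq|z|\leq N$. By \eqref{step}, the corresponding orbits have weight $2^{-8}(1+O(\kappa))$. Also $\sigma(w)^\delta=(2/|w|)(1+O(\kappa))$, and the orbits of lengths $1,\dots,7$ contribute $O(|w|^{-1/2})$ to $\Gamma(w)$. Therefore
\begin{equation}\label{d4}
0\ \leq\ \Gamma(w)-(1+O(\kappa))\,\frac2{|w|}\cdot\frac1{256}\sum_{f^8(z)=w}Y(z)\ \lesssim\ |w|^{-1/2}.
\end{equation}

\begin{lemma}\label{recursion}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item Suppose that numbers $0<s_n\leq N^{101}$ satisfy
$$
a_n+b_n^2s_{n+1}+1/s_n\leq(1-C\kappa)\tau,\qquad n\geq1.
$$
Then the Poincar\'e series of every $f_n$ converges, and $X_n\leq2s_n/\pi$ on $D$.
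\item If the Poincar\'e series of $F_c$ converges, then there are numbers $s_n>0$ with
$$
a_n+b_n^2s_{n+1}+1/s_n\leq(1+C\kappa)\tau,\qquad n\geq1.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Truncate all the series to orbits of length at most $j$. We show by induction on $j$, for all $n$ at once, that
\begin{equation}\label{ind}
X_n\leq\frac{2s_n}\pi\ \text{ on }D,\qquad\Gamma_n(w)\leq(1+C_1\kappa)\frac{4s_n}{\pi|w|}+\frac{C_1}{|w|^{1/2}}\ \text{ on }\A,
\end{equation}
for a suitable absolute $C_1$. For $j=-1$ the sums are empty. The upper bounds in \eqref{d1}--\eqref{d4} remain valid for truncated series. Stopped orbits have positive length, so the inductive hypothesis applies to the terms $Y(y)$ in \eqref{d1} and \eqref{d2}.

By \eqref{d2}, \eqref{d3} and Lemma \ref{entrances}, for $N^{1/4}\leq|z|\leq N$,
$$
Y(z)\leq O(N^4)+\frac{2s_n}\pi\Bigl(1+O(\kappa)+O(C_1N^{-39})\Bigr),
$$
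where we used $s_{n+1}\leq N^{101}$. Since $N^4/|w|\leq|w|^{-1/2}$ on $\A$, \eqref{d4} gives the second inequality of \eqref{ind}, provided $C_1$ is a large absolute constant and $p$ is large.

With this $C_1$ fixed, use \eqref{d1}, \eqref{d3}, Lemma \ref{returns} and the bound $b_n^2s_{n+1}\leq\tau$. They give
$$
X_n(z)\leq\frac{2N}\pi(1+O(\kappa))+\frac{2s_n}\pi\Bigl(1-N\bigl(\tau-a_n-b_n^2s_{n+1}+O(\kappa\tau)\bigr)\Bigr).
$$
If $C$ is large enough, this is at most $2s_n/\pi$. The induction is complete, and we let $j\to\infty$.

(2) After rescaling, the Poincar\'e series of $f_n$ is a subseries of that of $F_c$. Hence $s_n=\frac\pi2\inf_DX_n$ is finite, and it is positive because $X_n\geq B$. Using $Y\geq X$ on $D$ in \eqref{d2}, and then \eqref{d4}, we get
$$
\Gamma_n(w)\geq(1-O(\kappa))\frac{4s_n}{\pi|w|},\qquad w\in\A.
$$
Insert this bound, at level $n+1$, into \eqref{d3} and \eqref{d1}. By Lemma \ref{returns},
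$$
s_n\geq N(1-O(\kappa))+s_n\Bigl(1-N\bigl(\tau-a_n+O(\kappa\tau)\bigr)+(1-O(\kappa))Nb_n^2s_{n+1}\Bigr).
$$
Subtract $s_n$ and divide by $Ns_n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{exponent}.}
By admissibility, $2^{-p-\sqrt p}\leq\|H\|\lesssim\sqrt p\,2^{-p+\sqrt p}$. So \eqref{range} holds for the values of $\tau$ used below.

Let $E=(1+\kappa)\|H\|$, and let $H_n$ be obtained from $H$ by deleting the first $n-1$ rows and columns. Let $s_n$ be the upper left entry of $(E-H_n)^{-1}$. Then
$$
0<s_n\leq\frac1{\kappa\|H\|}\leq N^{101},\qquad \frac1{s_n}=E-a_n-b_n^2s_{n+1},
$$
the identity being the Schur complement formula. By Lemma \ref{recursion}(1), the Poincar\'e series converges for $\tau=E/(1-C\kappa)$.

Conversely, suppose that it converges for $\tau=\|H\|/(1+2C\kappa)$. Take $s_n$ from Lemma \ref{recursion}(2), and define a positive sequence by $v_1=1$, $v_{n+1}=b_ns_{n+1}v_n$. Then
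$$
(Hv)_n\leq\bigl(1/s_n+a_n+b_n^2s_{n+1}\bigr)v_n\leq(1+C\kappa)\tau\,v_n.
$$
The Schur test gives $\|H\|\leq(1+C\kappa)\tau<\|H\|$, a contradiction. As $\kappa\asymp2^{-p/300}$, the theorem follows. \qed

\section{Hausdorff measure of the Julia set}

\noindent{\it Proof of Theorem \ref{measure}.}
Take the exponent $\delta<2$ from the first half of the previous proof. The Poincar\'e series of all the $f_n$ converge, and $X_n\leq N^{101}$ on $D$. Let $m_n$ be the $\delta$-dimensional Hausdorff content of $K(f_n)$. These numbers are bounded, since $K(f_n)\subset\D_3$. We will show that $m_n\leq m_{n+1}/2$, which forces $m_1=0$. Then $\area J(F_c)=0$, and the theorem quoted in \S\ref{poincare} gives $\HD(J(F_c))=\delta_\crit(F_c)$.

Write $f=f_n$ and $K'=\Lambda K(f_{n+1})\subset\D_{3\lambda}$. Consider first the points of $K(f)$ that never land in $K'$. The set $\OO(f)$ is contained in the union of the sets $f^j(K')$, which are disjoint, compact and cyclically permuted. An orbit converging to $\OO(f)$ would eventually become an orbit of $g$ staying near $K'$, and so would land in $K'$.

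Thus each of our points visits infinitely often a disk whose double is disjoint from $\OO(f)$, and we may take these disks from a countable family. For each disk, the Koebe Theorem bounds the sum of the $\delta$-th powers of the diameters of its pullbacks of order at least $j$ by a constant times a tail of the Poincar\'e series. Hence these points form a set of zero content.

Now let $z$ land in $K'$ for the first time at the moment $j\geq0$, and pull $D$ back along its orbit. Suppose that a pullback of order $1\leq i\leq j$ contains $0$. Then $f^i(0)\in D$, so $q$ divides $i$ by Lemma \ref{renorm}(2), and the pullback is $g^{-i/q}(D)$. This gives $f^{j-i}(z)\in K'$, contrary to the choice of $j$. Hence $z\in\psi(K')$, where $\psi$ is a univalent branch of $f^{-j}$ on $D$.

For the same reason, the backward orbits of $0$ defined by these branches do not begin with a central return. Therefore
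$$
\sum_\psi|D\psi(0)|^\delta\leq X(0)\leq N^{101}.
$$
By the Koebe Theorem, $\psi$ is $2|D\psi(0)|$-Lipschitz on $\D_{3\lambda}$. It follows that $m_n\leq(2\lambda)^\delta N^{101}m_{n+1}\leq m_{n+1}/2$. \qed

\section{The smallest dimension}

\noindent{\it Proof of Theorem \ref{main}.}
For $c_p$ the matrix $H$ has constant entries
$$
a=2^{-p},\qquad b=2^{-p}\sqrt{\tfrac{8\log2}{\pi}(p-1)},
$$
so $\|H\|=a+2b$. Theorems \ref{exponent} and \ref{measure} give the formula for $\HD(J(F_{c_p}))$.

Let $F_c$ be infinitely renormalizable with all periods at most $p$, and suppose that
\begin{equation}\label{suppose}
\HD(J(F_c))-1<1.05\,\bigl(\HD(J(F_{c_p}))-1\bigr).
\end{equation}
We must show that $c=c_p$.

First we check by induction that all the renormalizations $f_n$ of $F_c$ belong to $\EE$ and have $p$-admissible combinatorics. Clearly $f_1=F_c\in\EE$. Suppose that $f_n\in\EE$, and let $F_{\tilde c}$ be its straightening. Since $J(F_c)$ contains an affine copy of $J(f_n)$, Lemma \ref{straight} and \eqref{suppose} give
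$$
\HD(J(F_{\tilde c}))-1\lesssim\sqrt p\,2^{-p}.
$$
By Lemma \ref{lower}, $|\tilde c+2|\lesssim p4^{-p}$, so $|h(F_{\tilde c})|\lesssim\sqrt p\,2^{-p}$. By Lemma \ref{copies}, $\tilde c$ lies in a $p$-admissible copy $M(q_n,k_n)$, and $f_{n+1}\in\EE$.

Thus Theorems \ref{exponent} and \ref{measure} apply to $F_c$. As $q_n\leq p$, its matrix satisfies $a_n\geq a$ and $b_n\geq b$ for all $n$. If $(q_n,k_n)\neq(p,1)$ for some $n$, then $k_n\geq3$ or $q_n\leq p-1$, and in either case $b_n\geq\sqrt3\,b$.

The Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt3,1,1,\dots$ has the positive eigenvector $(\sqrt{2/3},\,1,\,2^{-1/2},\,2^{-1},\dots)\in\ell^2$, with eigenvalue $3/\sqrt2$. Testing $H$ on this vector, shifted to start at position $n$, gives
$$
\|H\|\geq a+\frac3{\sqrt2}\,b.
$$
Since $a/b\to0$ and $3/(2\sqrt2)>1.06$, this contradicts \eqref{suppose} for large $p$.

Hence $F_c$ is a Feigenbaum polynomial with stationary combinatorics $M(p,1)$, and $c=c_p$ by the Rigidity Theorem. \qed

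\begin{thebibliography}{DGM2}

\bibitem[AL1]{AL1} A. Avila and M. Lyubich. Examples of Feigenbaum Julia sets with small Hausdorff dimension. Dynamics on the Riemann sphere, 71--87, Eur. Math. Soc., Z\"urich, 2006.

\bibitem[AL2]{AL2} A. Avila and M. Lyubich. Hausdorff dimension and conformal measures of Feigenbaum Julia sets. J. Amer. Math. Soc. 21 (2008), 305--363.

\bibitem[AL3]{AL3} A. Avila and M. Lyubich. Lebesgue measure of Feigenbaum Julia sets. Ann. of Math. (2) 195 (2022), 1--88.

\bibitem[DGM1]{DGM1} N. Dobbs, J. Graczyk and N. Mihalache. Hausdorff dimension of Julia sets in the logistic family. Comm. Math. Phys. 399 (2023); arXiv:2007.07661.

\bibitem[DGM2]{DGM2} N. Dobbs, J. Graczyk and N. Mihalache. Precise asymptotics at the tip of the Mandelbrot set. Preprint, 2026; arXiv:2607.29326.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard. On the dynamics of polynomial-like mappings. Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 287--343.

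\bibitem[DS]{DS} A. Dudko and S. Sutherland. On the Lebesgue measure of the Feigenbaum Julia set. Invent. Math. 221 (2020); arXiv:1712.08638.

\bibitem[J]{J} L. Jaksztas. On the directional derivative of the Hausdorff dimension of quadratic polynomial Julia sets at $-2$. Adv. Math. 433 (2023).

\bibitem[L]{L} M. Lyubich. Dynamics of quadratic polynomials, I--II. Acta Math. 178 (1997), 185--297.

\bibitem[Mc1]{Mc1} C. McMullen. Complex dynamics and renormalization. Princeton University Press, 1994.

\bibitem[Mc2]{Mc2} C. McMullen. Renormalization and 3-manifolds which fiber over the circle. Princeton University Press, 1996.

\bibitem[P]{P} F. Przytycki. On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers. Bull. Pol. Acad. Sci. Math. 54 (2006), 41--52.

\bibitem[Z]{Z} A. Zdunik. Parabolic orbifolds and the dimension of the maximal measure for rational maps. Invent. Math. 99 (1990), 627--649.

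\end{thebibliography}

\end{document}
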